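\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\hF}{\widehat F}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\title[Two elliptics of arbitrary order]{Kleinian groups generated by two elliptics of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Fix integers $p,q\ge2$. We prove that, up to conjugacy and with finitely many exceptions, a non-elementary Kleinian group generated by elliptics of orders $p$ and $q$ is either the free product of the two cyclic groups or a finite-weight two-bridge link or Heckoid group. We also identify the generating pair. There is no condition on the parity or size of the orders, and exceptions are known to occur. The argument combines geometric limits, a non-positively curved metric obtained by lowering all weights to two, and convex surfaces of constant extrinsic curvature.
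\end{abstract}
\maketitle

\section{Introduction}

This paper concerns discrete groups generated by two rotations of $\HH^3$ which are not the free product of the corresponding cyclic groups. The analogous groups with two parabolic generators are the two-bridge link groups and the Heckoid groups, by a theorem announced by Agol and proved in \cite{AOPSY}. Martin and Schillewaert \cite{MS} established the finite-weight version when both orders are even. They also found groups with generating orders $(3,4)$ and $(3,5)$ which lie outside their list. We show that, for each pair of orders, there are only finitely many such groups.

A \emph{pair of type $(p,q)$} consists of rotations $a,b$ through $2\pi/p$ and $2\pi/q$ which generate a non-elementary discrete group $\Gamma$. It is \emph{non-free} if the natural map $C_p*C_q\to\Gamma$ has a kernel. Any two elliptic generators of orders $p,q$ can be replaced by powers of this form. A pair is \emph{standard} if it is the pair of meridians at the upper tunnel of a two-bridge model, in the precise sense of Definition~\ref{def:standard}.

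\begin{theorem}[Main theorem]\label{thm:main}
Fix integers $p,q\ge2$. All but finitely many conjugacy classes of non-free pairs of type $(p,q)$ are standard.

Consequently, up to conjugacy and with finitely many exceptions, a non-elementary Kleinian group generated by elliptics of orders $p$ and $q$ is either their free product or the holonomy group of one of the orbifolds
\[
\mathcal L(r)_{p,q},\qquad \mathcal M_0(r;d)_{p,q},\qquad \mathcal M_1(r;m)_p,\qquad \mathcal M_2(r;m)_{p,q}.
\]
\end{theorem}

\begin{remark}
The exceptions cannot be omitted, and we do not enumerate them; see Section~\ref{sec:limits}. For even $p,q$ the assertion about groups holds without exceptions by \cite{MS}. That paper locates the edges carrying the generators, whereas the first assertion above determines the pair itself.
\end{remark}

The four families are those of \cite[Section~3.3]{MS}, with the parity condition on $p,q$ removed. They are recalled in Table~\ref{tab:models}, where $K(r)$ is a two-bridge knot or link in $S^3$ with upper and lower tunnels $\tau_+,\tau_-$. Non-spherical vertices are deleted.

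\begin{table}[ht]
\caption{The models. Here $d\ge2$, and $m\ge3$ is odd.}\label{tab:models}
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Family & Graph & Weights\\
\midrule
$\mathcal L(r)_{p,q}$ & $K(r)$ & $p,q$ on the components ($p=q$ for a knot)\\
$\mathcal M_0(r;d)_{p,q}$ & $K(r)\cup\tau_-$ & $d$ on $\tau_-$; $p,q$ on the other edges\\
$\mathcal M_1(r;m)_p$ & $K(r)\cup\tau_-$, $K(r)$ a knot & $m$ on $\tau_-$; $p,2$ on the other edges ($q=p$)\\
$\mathcal M_2(r;m)_{p,q}$ & $K(r)\cup\tau_+\cup\tau_-$ & $m$ on $\tau_-$; $p,q$ on two disjoint link edges; $2$ elsewhere\\
\bottomrule
\end{tabular}
\end{table}

\begin{corollary}\label{cor:relation}
With finitely many exceptions for each type, the group of a non-free pair has index at most four in a group obtained from an amalgam of two finite dihedral groups by adding one relation $w^d=1$. The word $w$ is represented by a simple closed curve on a bridge sphere.
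\end{corollary}

The proof starts from an infinite sequence of non-standard pairs and has three steps. The sequence converges to a free product which is either degenerate or a cusp group. We then show that the common perpendicular of the two axes eventually projects to an embedded singular edge, which supplies a candidate bridge sphere. In the cusp case this rests on Theorem~\ref{thm:over}, a statement without exceptions about discrete overgroups of cusp groups. Finally we show that the bridge sphere compresses on its other side. If it did not, a convex surface of bounded area would enclose the two generators and force them to generate a free product.

Lowering weights to two is the basic device of \cite{AOPSY,MS}, where it yields a dihedral quotient. For odd orders there is no such quotient. We use the lowered orbifold only as a source of metrics, which we pull back in the manner of \cite{CD}. Non-positive curvature was applied to meridian pairs by Agol; see \cite{SS}. Studying generators through limits and the covering theorem follows Agol, Souto and Biringer--Souto \cite{So,BiS}. Section~\ref{sec:far} uses Canary's branched cover construction \cite{Ca1} and Labourie's $k$-surfaces \cite{La}. Theorem~\ref{thm:over} is related to the work of Agol on immersed pants \cite{Ag2} and of Rafalski on immersed turnovers \cite{Ra}.

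Earlier results allowing odd orders include those of Knapp \cite{Kn} for Fuchsian groups and of Klimenko--Kopteva \cite{KK} for real trace parameters. Parabolic generating pairs are classified in \cite{ALSS}. Elzenaar \cite{El} refers to a classification of lattices with two elliptic or parabolic generators by Chesebro, Martin and Schillewaert, which we have not seen.

Sections~\ref{sec:standard} and~\ref{sec:limit} contain the preliminaries and the first step. The second step is completed in Sections~\ref{sec:over} and~\ref{sec:cusp}, and the third in Section~\ref{sec:far}.

\section{Standard pairs}\label{sec:standard}

\subsection{Conventions and quoted results}

Three-orbifolds are orientable. A \emph{turnover} is a sphere with three cone points or punctures. A \emph{four-point sphere} has four cone points, and is a \emph{pillow} if all have order two. A \emph{slope} on a four-point sphere is an isotopy class of essential simple closed curves; distinct slopes intersect. We use the orbifold theorem, and the orbifold forms of the loop theorem, the toric splitting and the characteristic pair theorem \cite{BLP,BMP,BS,JS}.

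A \emph{tunnelled tangle} is a ball containing an unknotted weighted graph in the shape of the letter H. The central edge is the \emph{tunnel}, and is erased when its weight is one. Non-spherical vertices are deleted. The union of two tunnelled tangles along their boundaries is a weighted two-bridge graph.

\begin{theorem}\label{thm:quoted}
The following are known.
\begin{enumerate}[(a)]
\item For pairs of a fixed type, the trace of any element of infinite order in $C_p*C_q$ is a non-constant polynomial in $\tr ab$. The group of a non-free pair is geometrically finite and its character is isolated \cite[Proposition~2.3 and its proof]{MS}.
\item If the generators of a sequence of non-elementary Kleinian groups converge, their limits generate a non-elementary Kleinian group. Each relation of the limit holds for all late terms of the sequence \cite{JK}.
\item A finitely generated Kleinian group $H$ is tame, and each end of the non-cuspidal part of $\HH^3/H$ is geometrically finite or degenerate \cite{Ag,CG,Ca1}. If $H$ lies in a Kleinian group $G$ and has a degenerate end, then either $\HH^3/H\to\HH^3/G$ is finite-to-one on a neighbourhood of this end, or $G$ is a lattice and $H$ is a virtual fibre group \cite{Ca2,Ag}.
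\item If $p\ne q$, a Fuchsian group of signature $(0;2,2,p,q)$ is not a proper subgroup of a Fuchsian group with non-trivial Teichm\"uller space. The triangle groups $(l,m,\infty)$ with $l\ne m$ finite are maximal \cite{Si}.
\item At the holonomy of a compact $3$-orbifold with hyperbolic interior, the character variety has half the dimension of that of the boundary \cite[Theorem~1.1]{Po}.
\item Let $M$ be a Cartan--Hadamard $3$-manifold with pinched curvature at most $-\kappa<0$, and let $0<k<\kappa$. For each Jordan domain $\Omega\subset\partial_\infty M$ there is a unique closed convex set with ideal boundary $\partial_\infty M\setminus\Omega$ whose boundary in $M$ is a smooth disc of constant extrinsic curvature $k$ \cite{La,Sm}, \cite[Theorem~2.4.1]{ALS}.
\end{enumerate}
\end{theorem}

We apply (c) only when $H$ has no cusps, as in \cite[Theorem~2.1]{LLR}, or when $G$ is finitely generated, so that Selberg's lemma reduces it to manifolds.

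\subsection{The extended group}

Let $(a,b)$ be a pair of type $(p,q)$. Let $\tau$ be the common perpendicular segment of the axes, with endpoints $v_a,v_b$. The half-turn $h$ about the line containing $\tau$ inverts $a$ and $b$. Thus $\hG=\langle a,b,h\rangle$ is discrete and contains $\Gamma$ with index at most two. It is a quotient of
\[
\hF=D_p*_{\langle h\rangle}D_q,\qquad D_p=\langle a,h\rangle,\quad D_q=\langle b,h\rangle,
\]
which contains $F=C_p*C_q$ with index two. The group $\hF$ is the fundamental group of the tunnelled tangle $B$ with tunnel weight two and vertex types $(2,2,p)$, $(2,2,q)$. Put $S=\partial B$. Its cone points correspond to $a,ha,b,hb$.

For a Kleinian group $G\supset\hG$, we call $\tau$ \emph{clean in $G$} if it projects homeomorphically onto an edge of $\HH^3/G$ of weight two with vertex groups $D_p$ and $D_q$. A regular neighbourhood of this edge is then a copy of $B$.

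If $p=q$, there is a half-turn $f$ which exchanges $a,b$ by conjugation and commutes with $h$ \cite[Section~8]{MS}. Then $(f,a)$ is a pair of type $(2,p)$ which determines $(a,b)$. It is non-free if $(a,b)$ is.

\begin{definition}\label{def:standard}
A non-free pair with $p\ne q$ is \emph{standard} if $\tau$ is clean in $\hG$ and the complement of $B$ in the compact core of $\HH^3/\hG$ is a tunnelled tangle. A non-free pair with $p=q$ is \emph{standard} if $(f,a)$ is standard.
\end{definition}

\begin{lemma}\label{lem:families}
For a standard pair, $\HH^3/\Gamma$ belongs to one of the families in Table~\ref{tab:models}.
\end{lemma}

\begin{proof}
This is the usual description of Heckoid orbifolds by quotients; compare \cite[Section~5]{LS}. Let $d$ be the weight of the second tunnel and $w$ its meridian, so that $\hG=\hF/\nc{w^d}$ when $p\ne q$.

Suppose $p\neq q$. If $w^d\in F$, then $\HH^3/\Gamma$ is a double cover. In it $B$ lifts to a trivial tangle of weights $p,q$. The other tangle lifts to one with tunnel weight $d$ or $d/2$, according as $w\in F$ or not. This gives $\mathcal L$ or $\mathcal M_0$. If $w^d\notin F$, then $\Gamma=\hG$, the weight $d$ is odd, and $w$ separates the points $a,b$ of $S$. Here $d=1$ would force $p=q=2$, so we obtain $\mathcal M_2$.

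If $p=q$, use the amalgam for $(f,a)$. Its quotient by $\langle a,b\rangle$ is the Klein four-group $\langle f,h\rangle$. The three cone points of order two map to the three involutions, so $w$ has non-trivial image. For even $d$, the fourfold cover is $\mathcal L$ or $\mathcal M_0$, with tunnel weight $d/2$. For odd $d$, the group $\Gamma$ has index two and contains one of $f,fh,h$. The first two cases give $\mathcal M_1$ and the last gives $\mathcal M_2$.
\end{proof}

\begin{lemma}\label{lem:closing}
Let $(a,b)$ be non-free with $p\ne q$, and let $\tau$ be clean in $\hG$. Let $T$ be the closure of the complement of $B$ in the compact core. Then $T$ is not an $I$-bundle. If $S$ is compressible in $T$, the pair is standard.
\end{lemma}

\begin{proof}
The map $\pi_1B\to\hG$ is onto and not injective. If $T$ were a product it would be injective. If $T$ were a twisted $I$-bundle, its image would lie in a subgroup of index two.

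Compressing $S$ in $T$ gives two spheres with at most three cone points each. By surjectivity each separates, and the side containing $B$ carries $\hG$. A spherical one therefore bounds a discal orbifold on the other side. A non-spherical one is an incompressible turnover, and surjectivity forces its other side to be a product. Hence $T$ is a tunnelled tangle.
\end{proof}

\section{Algebraic and geometric limits}\label{sec:limit}

It suffices to prove the first assertion of Theorem~\ref{thm:main} for $p\ne q$. We shall derive a contradiction from the following hypothesis.

\begin{hypothesis}\label{hyp}
The orders $p\ne q$ are fixed, and $(a_n,b_n)$ is a sequence of pairwise non-conjugate pairs of type $(p,q)$ which are non-free and not standard.
\end{hypothesis}

Write $\rho_n:\hF\to\hG_n$ for the marking and $O_n=\HH^3/\hG_n$. We pass to subsequences freely, and assertions involving $n$ are meant for large $n$. By Theorem~\ref{thm:quoted}(a),(e), every boundary component of the compact core of $O_n$ is a turnover.

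\subsection{The two kinds of limit}

Rotations about sufficiently distant axes generate a free product, so the axial distances are bounded. After conjugation $\rho_n$ converges, and its limit is discrete by Theorem~\ref{thm:quoted}(b). By part (a), a fixed element of infinite order in $\hF$ is neither trivial nor parabolic under $\rho_n$. Part (b) now shows that the limit is faithful on $F$. It is faithful on $\hF$, which has no non-trivial finite normal subgroup. We identify $\hF$ with its image.

We may assume that $\hG_n$ converges geometrically to a group $G\supset\hF$, which is discrete \cite{JM}. Compact subsets of $O_\infty=\HH^3/G$ embed almost isometrically in $O_n$. In particular, if $\tau$ is clean in $G$ then it is clean in $\hG_n$. For finitely generated $H$ with $\hF\le H\le G$, the marking extends to homomorphisms $\rho_n:H\to\hG_n$ converging to the inclusion.

\begin{lemma}\label{lem:core}
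Let $B'$ be a tunnelled tangle with two spherical vertices and tunnel weight at least two. Suppose that $K=\pi_1B'$ is realised as a non-elementary Kleinian group.
\begin{enumerate}[(i)]
\item The orbifold $\HH^3/K$ is the interior of $B'$, and the lifts of the tunnel form the Bass--Serre tree of $K$.
\item The parabolics of $K$, if there are any, are the conjugates of the powers of one slope $\nu$ on $\partial B'$. Then $K$ is geometrically finite. Its convex hull is bounded by the planes of the triangle groups carried by those discs of $\partial B'\setminus\nu$ which are not $D^2(2,2)$.
\item The axis in the tree of any slope other than the meridian obeys the following rule. Tile the sphere of directions at a vertex by its reflection triangles. If the axis arrives along the vertex $\xi$ of a triangle, it leaves along the mirror image of $\xi$ in the opposite side of such a triangle.
\end{enumerate}
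\end{lemma}

\begin{proof}
By tameness and the loop theorem, the compact core consists of discal orbifolds joined by $1$-handles, and the amalgam determines it. The parabolic locus consists of disjoint essential annular suborbifolds of $\partial B'$, so it has one slope. The remaining boundary pieces are turnovers, which are totally geodesic. For (iii), put the slope in minimal position with the meridian. It meets each of the two complementary discs in arcs separating the two cone points. These arcs lift to paths crossing the side opposite $\xi$ once.
\end{proof}

If $\hF$ has no parabolics, it is not convex cocompact, since otherwise $\rho_n$ would be faithful. We call this the \emph{degenerate case}. If it has parabolics, we call it a \emph{cusp group}, and speak of the \emph{cusp case}.

\begin{lemma}\label{lem:degenerate}
In the degenerate case $G=\hF$. In particular $\tau$ is clean in $G$.
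\end{lemma}

\begin{proof}
The group $\hF$ is virtually free and has no cusps, so it is not a virtual fibre group. Its quotient has one end, so Theorem~\ref{thm:quoted}(c) shows that $[G:\hF]$ is finite. Then $S$ covers the cross-section of the end of $O_\infty$ with degree $[G:\hF]$. That end is degenerate, so its cross-section is not a turnover. The degree is one by Theorem~\ref{thm:quoted}(d).
\end{proof}

\subsection{Filling a cusp}

Consider the cusp case. Let $u\in\hF$ represent the parabolic slope $\nu$, normalised to be a real translation of the upper half-space. Let $P_0$ and $P$ be the stabilisers of $\infty$ in $\hF$ and $G$. Thus $P_0$ is $\langle u\rangle$ or an infinite dihedral extension of it. Let $Y$ be the convex hull of the limit set of $\hF$. Near $\infty$ it is a slab between two vertical planes parallel to $u$. These coincide when $Y$ is a plane.

\begin{lemma}\label{lem:stab}
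The stabiliser of $Y$ in $G$ is $\hF$, and every translation in $P$ parallel to $u$ is a power of $u$. The group $\rho_n(P)$ preserves the axis $L_n$ of $u_n=\rho_n(u)$, and $P$ has no rotation of order greater than two.
\end{lemma}

\begin{proof}
The boundary planes of $Y$ have triangle groups of type $(2,p,\infty)$, $(2,q,\infty)$ or $(p,q,\infty)$, where $(2,2,\infty)$ does not occur. These groups are maximal. If there are two orbits of planes, their types differ. An element of $G$ preserving $Y$ can therefore be multiplied by one of $\hF$ so as to preserve a boundary plane and its sides. It then lies in the triangle group of that plane. So does a translation parallel to $u$.

For $g\in P$, J\o rgensen's inequality shows that $\langle u_n,\rho_n(g)\rangle$ is elementary. As $u_n$ is loxodromic or elliptic of large order, $\rho_n(g)$ preserves $L_n$. Hence $gug^{-1}=u^{\pm1}$.
\end{proof}

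The next lemma is a version, allowing torsion, of the strong convergence criterion in \cite{JM,Mc}.

\begin{lemma}\label{lem:filling}
Let $\hF\le H\le G$, where $H$ is geometrically finite and all its cusps are at $G$-translates of $\infty$. Suppose that $\rho_n(Q)$ converges geometrically to $Q$ for each cusp group $Q$ of $H$. Then $G=H$. Moreover $O_n$ retracts to the truncated core of $\HH^3/H$ with the quotient of a tube by $\rho_n(Q)$ attached at each cusp.
\end{lemma}

\begin{proof}
Take the convex hull of the limit set of $H$, of an invariant family of small horoballs at its cusps, and of the orbit of a large ball. Let $K$ be the $1$-neighbourhood of this hull. It is uniformly strictly convex.

Place a rank-one cusp at $\infty$. Apart from the horoball there, the sets used lie in a slab of bounded width and height. Far from this slab, hemispheres tangent to the horosphere support the hull, so $K$ coincides there with a horoball. Thus $K/H$ is the union of a compact part $K_0$ and finitely many horoball quotients. Outside $K_0$ its boundary is horospherical.

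Deform the structure near $K_0$ so that its holonomy is $\rho_n$. The horospherical pieces may be taken to lie on the cylinders about the axes of the groups $\rho_n(Q)$, since these cylinders converge to the horospheres. As $\rho_n(Q)\to Q$, the compact region along which $K_0$ meets a horoball quotient embeds in the corresponding tube quotient. Attach these tube quotients.

The result is a complete hyperbolic orbifold with locally convex boundary and holonomy group $\rho_n(H)=\hG_n$. It therefore embeds in $O_n$ as a convex deformation retract. Since $K$ contains an arbitrarily large ball, $G=H$.
\end{proof}

Let $P'$ be the geometric limit of $\rho_n(P_0)$, so that $P_0\le P'\le P$.

\begin{lemma}\label{lem:ranktwo}
The group $P'$ has rank two, and $u_n$ is loxodromic.
\end{lemma}

\begin{proof}
If $P'$ has rank one, then $P'=P_0$ by Lemma~\ref{lem:stab}. Apply Lemma~\ref{lem:filling} to $H=\hF$. If $u_n$ is loxodromic, attaching the tube does not change the group, so $\rho_n$ is faithful. If $u_n$ is elliptic, then $\tau$ is clean and $\nu$ bounds a disc with one cone point in the tube. The pair is then standard by Lemma~\ref{lem:closing}. Both conclusions contradict Hypothesis~\ref{hyp}. Finally, rotation groups about a single axis have parabolic limits of rank one, so $u_n$ is loxodromic.
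\end{proof}

\section{Overgroups of a cusp group}\label{sec:over}

This section does not use Hypothesis~\ref{hyp}.

\begin{theorem}\label{thm:over}
Let $p\ne q$, and let $\hF$ be a cusp group with parabolic slope $u$. Let $G\supset\hF$ be a Kleinian group in which the stabiliser $P$ of the fixed point of $u$ is a torus or pillow group. Then $\tau$ projects homeomorphically onto a singular edge $e$ of $\HH^3/G$, and either
\begin{enumerate}[(a)]
\item $\tau$ is clean in $G$, or
\item $\{p,q\}=\{2,4\}$, and $e$ has weight four and vertex groups $D_4,S_4$.
\end{enumerate}
The group $G_e$ generated by the stabilisers of $v_a,v_b$ is their amalgam. Let $Y_e$ be its convex hull, and call the $G$-translates of the boundary planes of $Y_e$ \emph{walls}. Distinct walls are disjoint, and no wall meets the interior of $Y_e$.
\end{theorem}

Each assertion involves finitely many elements of $G$, so we may assume that $G$ is finitely generated. Let $N$ be a compact core containing the image of $\tau$. Let $\partial_0\subset\partial N$ be the cusp section with group $P$.

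\subsection{Splitting and surgery}

\begin{lemma}\label{lem:miss}
The image of $\tau$ misses every system of disjoint two-sided incompressible suborbifolds of $N$, including discs, which is disjoint from $\partial_0$.
\end{lemma}

\begin{proof}
A lifted surface crossed by $\tau$ is rotated by $h$, so $\tau$ crosses it once. Hence $\tau$ maps to a geodesic in the dual tree. Finite subgroups of edge groups are cyclic. So $D_p$ and $D_q$ meet the stabiliser of each edge of this geodesic exactly in $\langle h\rangle$. If the geodesic is non-trivial, the Bass--Serre tree of $\hF$ embeds in the dual tree and $u$ acts hyperbolically. But $u\in P$ fixes a vertex.
\end{proof}

Cut $N$ along a complete system of compressing discs for its boundary, and then along a maximal system of non-peripheral turnovers. The element $u$ fixes the path in the dual tree from the vertex of $\tau$ to the vertex of $P$. The edge groups contain no parabolics, so this path is trivial. Thus $\tau$ lies in the piece containing $\partial_0$, which we rename $N$.

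Form $N_2$ by giving \emph{every} singular edge of $N$ weight two and coning off the boundary turnovers. A sphere in $N$ with at most three cone points bounds a discal orbifold or is parallel to a boundary turnover. Compressing discs do not depend on the weights. Hence $N_2$ is irreducible, contains no bad suborbifold, and has incompressible boundary.

Choose a minimal system of incompressible tori and pillows cutting $N_2$ into Seifert and hyperbolic pieces. They may be taken to miss the cones, and are then incompressible in $N$. By Lemma~\ref{lem:miss}, $\tau$ lies in a single piece $Q\subset N$. Write $Q_2$ for the corresponding piece of $N_2$.

The path in the dual tree to the vertex of $P$ shows that $u$ lies in the group of a boundary component $\Sigma$ of $Q$ which is toric in $Q_2$. If the path is trivial we take $\Sigma=\partial_0$. Since $u$ is parabolic, it is a power of a simple closed curve on $\Sigma$.

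\subsection{The pulled-back metric}

Give $Q_2$ one of the following metrics.
\begin{itemize}
\item If $Q_2$ is not Seifert, use a complete hyperbolic metric with cusps at the toric boundary components.
\item If it is Seifert with Euclidean base, use a flat metric with geodesic boundary.
\item Otherwise use a local product of the fibre with a metric on the base. For the latter take a hyperbolic metric with geodesic boundary, and insert thin flat strips along the mirrors.
\end{itemize}
Pull the metric back to the universal cover of $Q$, and add a cone point for each lifted boundary turnover. Call the resulting complete space $Z$.

\begin{lemma}\label{lem:cat}
The space $Z$ is $\mathrm{CAT}(0)$. The union $X$ of the $\hF$-translates of $\tau$ is a convex tree in $Z$. The same holds for the union of the lifts of any one edge through a given lift.
\end{lemma}

\begin{proof}
An edge of weight $l$ in $Q$ has cone angle $l\pi\ge2\pi$ in $Z$. Every vertex of $Q_2$ has type $(2,2,2)$, and the curvature is constant near it. The link of a vertex of $Z$ is therefore a Coxeter complex of rank three made of all-right spherical triangles. It is a flag complex, hence $\mathrm{CAT}(1)$ by Gromov's criterion. The Cartan--Hadamard theorem applies \cite[II.4--5]{BH}.

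Non-adjacent vertices of such a link are at distance at least $\pi$. Two germs of $X$ at a translate of $v_a$ or $v_b$ lie in one orbit. They have the same type in the Coxeter complex, so are not adjacent. The two germs at a vertex interior to $\tau$ are antipodal in $\HH^3$, so they too are not adjacent. Hence $X$ is locally convex, and so convex. The argument for the lifts of one edge is the same.
\end{proof}

The axis $\Lambda$ of $u$ in the tree $X$ is thus an axis of $u$ in $Z$.

\begin{lemma}\label{lem:vertical}
The piece $Q_2$ has a Seifert fibration in which $\tau$ lies over a single corner of the base and $u$ is a power of the regular fibre of $\Sigma$.
\end{lemma}

\begin{proof}
The translation length of $u$ on $Z$ is the length of a period of $\Lambda$, which is positive. If $\Sigma$ were a hyperbolic cusp it would be zero. So $Q_2$ is Seifert. The translation length then also equals the length of a flat closed geodesic representing $u$ on $\Sigma$. This equality holds for every metric of the kind chosen above.

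Suppose that the base is hyperbolic. Singular edges are vertical or horizontal. Make the boundary of the base and the fibre both short, keeping the distances between corners bounded below. The length of $u$ on $\Sigma$ tends to zero, so $\tau$ contains no horizontal edge. Now shrink only the fibre. The period of $\Lambda$ tends to zero, so $u$ is vertical on $\Sigma$.

Suppose that the base is Euclidean, so that $Q_2$ is a flat $I$-bundle. It has a vertex and all its rotations have order two. Its point group is therefore the diagonal Klein four-group, with two axes parallel to $\Sigma$ and one normal to it. We may scale these directions independently by $\lambda_1,\lambda_2,\lambda_3$. The two expressions for the translation length give
\[
x_1\lambda_1+x_2\lambda_2+x_3\lambda_3=\sqrt{y_1^2\lambda_1^2+y_2^2\lambda_2^2}\qquad\text{for all }\lambda_i>0,
\]
where $x_i\ge0$. Hence $x_3=0$, $x_1x_2=0$ and $|y_i|=x_i$ for $i=1,2$. Thus $\tau$ and $u$ run in the same invariant direction, which we take as the fibre direction.

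Each vertex has only one vertical germ, so $\tau$ stays in one singular fibre.
\end{proof}

\begin{lemma}\label{lem:adjacent}
We have $\Sigma=\partial_0$.
\end{lemma}

\begin{proof}
Otherwise let $Q'$ be the next piece on the path to the vertex of $P$. As $u$ fixes this path, $Q'$ contains an essential singular annulus from $u$ to a boundary component which is toric in $Q'_2$. By the characteristic pair theorem there is an embedded essential annular suborbifold of $Q'$ with the slope of $u$ on $\Sigma$ and with all its boundary on such components. It remains essential in $Q'_2$, since a region of parallelism there would also be one in $Q'$. Hence $Q'_2$ is Seifert, and has a fibration in which this annulus is vertical. That fibration matches the fibration of $Q_2$ along $\Sigma$, contrary to minimality.
\end{proof}

\subsection{Turning angles and walls}

\begin{proof}[Proof of Theorem~\ref{thm:over}]
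Let $e$ be the singular fibre containing the image of $\tau$. It is an edge with two distinct ends, of even weight $g$. Both ends are met by $\tau$, so both are spherical vertices of $N$. By Lemma~\ref{lem:cat}, the group $G_e$ of a regular neighbourhood $N(e)$ injects into $G$. It contains $\hF$.

A regular fibre $t$ on $\partial N(e)$ is joined to $\partial_0$ by an embedded vertical annulus $A$. So $t$ is parabolic. By Lemma~\ref{lem:core}(ii), $u$ is conjugate in $G_e$ to a power of $t$. Hence $\Lambda$ obeys the rule of Lemma~\ref{lem:core}(iii) for $G_e$. The angle in $\HH^3$ between consecutive edges of $\Lambda$ is twice the altitude of a reflection triangle, and depends only on the vertex:
\begin{center}\small
\begin{tabular}{@{}lcccccc@{}}
\toprule
Vertex group & $D_g$ & $D_l$ & $A_4$ & $S_4$ & $A_5$ & $S_4$\\
Weight of $e$ & $g$ & $2$ & $2$ & $2$ & $2$ & $4$\\
Angle & $\pi$ & $2\pi/l$ & $\pi/2$ & $\pi/3$ & $\pi/5$ & $\pi/2$\\
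\bottomrule
\end{tabular}
\end{center}
Apply the same rule to $\hF$. The angle is $2\pi/p$ at translates of $v_a$ and $2\pi/q$ at translates of $v_b$. It is $\pi$ at vertices interior to translates of $\tau$.

The vertices of $\Lambda$ lie alternately over the two ends of $e$, and $p\ne q$. So the two angles are $2\pi/p$ and $2\pi/q$. Say $q\ge3$. If the vertex following $v_b$ were interior to $\tau$, the next would have angle $2\pi/q$. It could then be neither interior to $\tau$ nor equal to $v_a$. Hence $\tau$ maps homeomorphically onto $e$.

A vertex with angle $2\pi/l$, where $l\in\{p,q\}$ and $l\geq3$, has a group containing $D_l$. Now $D_4\not\le A_4$, $D_6\not\le S_4$ and $D_{10}\not\le A_5$. So either the group is $D_l$ and $g=2$, or $l=g=4$ and the group is $S_4$. If $g=2$ we obtain (a). If $g=4$, the other vertex must have angle $\pi$, and we obtain (b).

It remains to consider the walls. Let $E$ be a regular neighbourhood of $N(e)\cup A$. Its frontier consists of two discs, each with two cone points and with boundary on $\partial_0$. A disc $D^2(2,2)$ is parallel into the cusp, and we absorb the parallelism into $E$. The remaining discs carry the boundary groups of $Y_e$. Their lifts, extended into the cusps, are disjoint planes with the same limit circles as the walls. Each other lift of $E$ lies beyond one of the planes bounding a given lift. Its limit set is therefore contained in the closed disc on the far side of the corresponding wall. This proves the last assertion.
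\end{proof}

\section{The cusp of the geometric limit}\label{sec:cusp}

Return to the cusp case of Hypothesis~\ref{hyp}. By Lemmas~\ref{lem:stab} and~\ref{lem:ranktwo}, Theorem~\ref{thm:over} applies to the geometric limit $G$.

\begin{lemma}\label{lem:lattice}
Let $Q\le P$. Suppose that $Q\supset P'$, or that the translation subgroup of $Q$ is infinite cyclic and not parallel to $u$. Then $\rho_n(Q)\to Q$ geometrically.
\end{lemma}

\begin{proof}
The kernel of $\rho_n$ on $P$ is generated by one translation $\alpha_n$, and $\alpha_n\to\infty$. The geometric limit of $\rho_n(Q)$ consists of the elements of $P$ which lie in $Q\langle\alpha_n\rangle$ for large $n$. In particular $P'\le P_0\langle\alpha_n\rangle$. There are finitely many groups between $P'$ and $P$, so we may assume that $P_0\langle\alpha_n\rangle$ is constant. It then equals $P'$. Thus $\alpha_n\in P'$, which settles the first case.

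The same equality shows that $|\det(\alpha_n,u)|$ is constant. So $|\det(\alpha_n,u')|\to\infty$ for every translation $u'$ not parallel to $u$. If a fixed translation is $x=j_nu'+i_n\alpha_n$, then $\det(x,u')=i_n\det(\alpha_n,u')$, and hence $i_n=0$. This settles the second case.
\end{proof}

The $P'$-translates of $Y$ lie in a periodic sequence of parallel slabs. Let $Y^+$ be the one following $Y$.

\begin{lemma}\label{lem:nowall}
No vertical wall lies strictly between the slabs of $Y$ and $Y^+$.
\end{lemma}

\begin{proof}
Suppose that $\Pi$ is such a wall, and put $H=\langle\hF,P'\rangle$. The $P'$-translates of $\Pi$ cut space into slabs. The slab containing $Y$ has stabiliser $P_0$ in $P'$. Consider the two half-spaces outside it. Their closures meet the limit set of $\hF$ only at $\infty$, and walls do not cross. Their $\hF$-translates are therefore disjoint or equal, and are equal only when they differ by an element of $P_0$.

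Ping-pong now gives $H=\hF*_{P_0}P'$. This group acts on the tree $\mathcal T$ dual to $H\Pi$, with vertex stabilisers conjugate into $\hF$ or $P'$, and with edge stabilisers conjugate into $P'$.

We claim that $H$ is geometrically finite. Let $G_1$ be generated by $H$ and the stabiliser of $\Pi$ in $G$. As $H$ contains $\mathbb Z^2$, it is not a virtual fibre group. So a degenerate end of $H$ would finitely cover an end of $\HH^3/G_1$. The image of $\Pi$ is compact outside the cusps, so a neighbourhood of the end would miss it. The group of the end would then fix a vertex of $\mathcal T$. This is impossible, because all finitely generated subgroups of $\hF$ and $P'$ are geometrically finite.

Let $Q$ be a cusp group of $H$. If one of its parabolics fixes a vertex of $\mathcal T$, then $Q$ is conjugate in $H$ to a subgroup of $P$ containing $P'$. Otherwise $Q$ has rank one, and its parabolics translate across a wall. Their fixed point is then on the limit circle of that wall. Being parabolic, it is a cusp of the triangle group of the wall, hence a $G$-translate of $\infty$. The translation is not parallel to the wall.

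In both cases Lemma~\ref{lem:lattice} applies to a conjugate of $Q$. By Lemma~\ref{lem:filling}, $G=H$. But the stabiliser of $\Pi$ is elementary in $H$ and contains a triangle group in $G$.
\end{proof}

\begin{proposition}\label{prop:cusp}
In the cusp case $\tau$ is clean in $G$ and $P'=P$.
\end{proposition}

\begin{proof}
In case (b) of Theorem~\ref{thm:over}, the boundary planes of $Y_e$ have type $(2,3,\infty)$ and those of $Y$ have type $(2,4,\infty)$. So the slab of $Y$ lies in the interior of the slab of $Y_e$. Both slabs are symmetric under the half-turns of $P_0$, so $Y^+$ lies in a different translate of $Y_e$. This contradicts Lemma~\ref{lem:nowall}. Hence $\tau$ is clean and $Y_e=Y$.

Suppose that $P'\ne P$. By Lemma~\ref{lem:stab}, some $gY$ with $g\in P$ lies between $Y$ and $Y^+$ and differs from both. By Lemma~\ref{lem:nowall}, it has positive width and fills the gap exactly. Then every boundary plane of $Y$ is shared with another translate of $Y$. These translates tile $\HH^3$ in the pattern of a tree, and $G$ is a lattice with one cusp.

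Let $G^0$ be the subgroup preserving the two-colouring of this tree. It contains $\hF$ and $P'$ but not $g$. Its cusp groups are $G$-conjugates of $G^0\cap P\supset P'$. Lemmas~\ref{lem:lattice} and~\ref{lem:filling} give $G=G^0$, a contradiction.
\end{proof}

\section{The other side of the bridge sphere}\label{sec:far}

In both the degenerate case and the cusp case, $\tau$ is now clean in $\hG_n$. Write the compact core of $O_n$ as $B_n\cup_ST_n$, where $B_n\cong B$ is isotopic to a regular neighbourhood of the image of $\tau$. By Lemma~\ref{lem:closing} and Hypothesis~\ref{hyp}, $S$ is incompressible in $T_n$, and $T_n$ is not an $I$-bundle. We shall deduce that $\rho_n$ is faithful.

\subsection{An auxiliary singular curve}

We first choose a geodesic $\gamma_n\subset B_n$ and a region $W_n$ with $\gamma_n\subset W_n\subset B_n$.

In the cusp case, the interior of $Y/\hF$ embeds in $O_\infty$ by Theorem~\ref{thm:over} and Lemma~\ref{lem:stab}. If $Y$ is a plane, a thin neighbourhood embeds. Truncating at the cusp gives a copy of $B$ in $O_n$. It meets the tube about the image $\gamma_n$ of $L_n$ along an annular suborbifold with group $P_0$. As $P'=P$, the group of the tube is $\rho_n(P_0)\cong P_0$. The union of this copy with the tube is therefore again a copy of $B$, and we take it as $B_n$. The geodesic $\gamma_n$ is a closed curve or an arc between two edges of weight two, and the tube radius tends to infinity. Let $W_n$ be the tube of radius one.

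In the degenerate case, choose a closed geodesic of $O_\infty$ whose axis has infinite cyclic stabiliser. As in \cite[Section~5]{Ca1}, perturb the metric slightly on a compact set so that this geodesic becomes embedded, disjoint from the singular locus, and has a thin hyperbolic tube. To do so, move the strands apart by small isometries near their finitely many crossings, and interpolate the metrics away from the crossings. Let $U$ be a compact core containing the geodesic and the perturbation. Transfer these to $O_n$, and let $W_n=B_n$ be the image of $U$.

In both cases give $\gamma_n$ weight three. Denote the resulting orbifolds by $W'_n\subset B'_n\subset O'_n$. In the local cover of a thin tube, the angular warping function becomes $3\sinh r$. Replace it by a smoothing of
\[
\max\{\sinh r,\ 3\sinh r-\varepsilon\psi(r)\},
\]
where $\psi$ is a cutoff equal to one near $r=0$; compare \cite{GT}. For small $\varepsilon$ this gives $O'_n$ a smooth metric of pinched curvature at most $-1/2$, which is the original hyperbolic metric outside $W'_n$. In the degenerate case we perform the construction once in $O_\infty$, so that $O'_n$ converges to an orbifold $O'_\infty$ without cusps.

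An essential disc in $B$ has its one cone point on the tunnel, and cuts $B$ into two discal orbifolds. Since $\gamma_n$ carries an infinite group, it meets every such disc. Hence $S$ is incompressible in $B'_n$, and
\[
\pi_1O'_n=H*_{\pi_1S}\pi_1T_n,\qquad H=\pi_1B'_n.
\]
Both pieces are irreducible and atoroidal. The piece $B'_n$ is not an $I$-bundle, because it has an edge of weight three which misses its boundary.

\begin{lemma}\label{lem:annuli}
Every essential singular annulus in $B'_n$ or $T_n$ has both ends on $S$. If one end is a power of a slope $\nu$, then so is the other.
\end{lemma}

\begin{proof}
The annulus is homotopic into the characteristic pair. The other boundary components of $T_n$ are turnovers, which contain no essential simple closed curves and are not parallel to other boundary components. So the characteristic surface lies in $S$. It is a proper essential subsurface, so its boundary has a single slope. This must be $\nu$, since every other slope crosses $\nu$. The annulus thus lies in a Seifert component, or is peripheral in an $I$-bundle component. Its other end is again a power of $\nu$.
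\end{proof}

\subsection{A convex surface of bounded area}

\begin{lemma}\label{lem:ksurface}
The universal cover of $O'_n$ contains an $H$-invariant closed convex set $R$ with $R/H$ compact. The boundary $\Sigma_n=\partial R/H$ is a smooth copy of $S$, with Gauss curvature at most $-1/4$ and area at most $8\pi$.
\end{lemma}

\begin{proof}
By the orbifold theorem $O'_n$ has a geometrically finite hyperbolic metric. It is bi-Lipschitz equivalent to the given metric, since all ends are turnover ends. By Lemma~\ref{lem:annuli}, $H$ contains no parabolics. It is not virtually a surface group, as $B'_n$ is not an $I$-bundle. So Theorem~\ref{thm:quoted}(c) shows that $H$ is convex cocompact. The components $\Omega$ of its domain of discontinuity are Jordan domains, stabilised by the conjugates of $\pi_1S$.

For each $\Omega$, let $K_\Omega$ be the convex set of Theorem~\ref{thm:quoted}(f) with $k=1/4$. It contains the convex hull of the limit set of $H$. Its complement lies in the component of the complement of this hull which faces $\Omega$. Hence the complements are disjoint. Put $R=\bigcap K_\Omega$. By uniqueness $R$ is invariant, and its boundary components are the discs $\partial K_\Omega$. Each has compact quotient $S$, and $R/H$ is the compact region which this quotient cuts off from the end.

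The Gauss equation bounds the curvature by $-1/2+1/4$. Since $|\chi(S)|<1$, Gauss--Bonnet bounds the area.
\end{proof}

Being convex and invariant, $R$ contains the axis of every loxodromic of $H$ and the fixed point of $D_p$. Let $\widetilde B$ be the lift of $B'_n$ stabilised by $H$.

\begin{proposition}\label{prop:noreturn}
For large $n$, the lifts of $W'_n$ contained in $\widetilde B$ lie in the interior of $R$, and all other lifts are disjoint from $R$.
\end{proposition}

\begin{proof}[Proof in the cusp case]
Let $L\subset\widetilde B$ be a lift of $\gamma_n$. The set $R$ contains $L$ and the orbit of $v_a$ under the stabiliser of $L$. This orbit is uniformly dense in a cylinder about $L$ whose radius tends to infinity, because the tube boundaries converge to a compact cusp section. Compare the radial segments from $L$ with the geodesics from their feet to nearby orbit points. We see that every point within distance four of $L$ is within $o(1)$ of $R$. By convexity $R$ contains the tube of radius two. This proves the first assertion.

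Next we show that no element $w\in H$ of infinite order preserves a line $gL$ with $g\notin H$. After passing to a power, such an element is $gu^kg^{-1}$. It fixes the path from $gH$ to $H$ in the Bass--Serre tree of the amalgam. It is a power of the slope $\nu$ in one edge group at $gH$. Applying Lemma~\ref{lem:annuli} at each vertex, it is a power of $\nu$ in every edge group along the path. So $w$ is conjugate in $H$ to a power of $u$, and preserves $xL$ for some $x\in H$. Axes are unique, so $xL=gL$. The stabiliser of $L$ lies in $H$, and hence $g\in H$.

Now suppose that $R$ meets the tube of radius one about $gL$. If it contains this tube, then compactness of $R/H$ shows that the stabiliser of $gL$ in $H$ is infinite. Otherwise the tube contains a point $x\in\partial R$. Finite subgroups of $\pi_1S$ have order at most $\max(p,q)$. The curvature and area bounds therefore give a constant $D$, independent of $n$, such that the elements of $H$ moving $x$ at most $D$ generate an infinite group. The distance between distinct lifts of $\gamma_n$ tends to infinity, so these elements preserve $gL$. In either case $g\in H$ by the preceding paragraph.
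\end{proof}

\begin{proof}[Proof in the degenerate case]
We first show that the image of $\Sigma_n$ misses $B'_n$. Suppose that $x_n\in\Sigma_n$ maps into $B'_n$ for infinitely many $n$.

The diameters of the $\Sigma_n$ are bounded. If not, consider the level curves of the distance from $x_n$ which separate $x_n$ from a farthest point. By the coarea formula, one at bounded distance from $x_n$ has length at most one, and another has length tending to zero. We may choose both to lie a prescribed distance from $x_n$ and from the farthest point. A disc with at most one cone point and with boundary of length at most one has bounded diameter. So both curves are essential. Being disjoint, they are isotopic. The first maps into a fixed compact part of $O'_\infty$, where it represents one of finitely many loxodromic conjugacy classes. Its translation length in $O'_n$ is bounded below, which contradicts the length of the second.

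Thus $\Sigma_n$ maps into the image of a fixed larger compact core $U'$ of $O'_\infty$, whose boundary is parallel to $S$. A component of $\partial R$, with stabiliser $\pi_1S$, lies in a lift of $U'$ stabilised by some $gHg^{-1}$.

If $g\notin H$, then $\pi_1S$ fixes two edges at one vertex of the Bass--Serre tree. Then $B'_n$ or $T_n$ is an $I$-bundle, which is false. If $g\in H$, then $R/H$ lies in $U'$. But the end of $O_\infty$ is degenerate, so it contains closed geodesics outside $U'$. These persist in $O'_n$, represent elements of $H$, and so lie in $R/H$. This is again a contradiction.

Consequently each lift of $B'_n$ lies in the interior of $R$ or misses $R$. The lift $\widetilde B$ contains $v_a$, so it lies in $R$. If another lift $g\widetilde B$ did, compactness of $R/H$ would give $H\cap gHg^{-1}$ finite index in $gHg^{-1}$. This intersection fixes an edge of the tree, so $B'_n$ would be an $I$-bundle.
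\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:relation}]
Assume Hypothesis~\ref{hyp}. By Proposition~\ref{prop:noreturn}, the immersion $R/H\to O'_n$ meets $W'_n$ in exactly one embedded copy, which is interior to $R/H$. On this copy remove the weight three and undo the smoothing. We obtain a compact negatively curved orbifold $R_0$ with convex boundary, with
\[
\pi_1R_0=H/\nc{\text{meridian of }\gamma_n}=\hF.
\]
It maps by a local isometry to $O_n$, where in the degenerate case $O_n$ carries the perturbed metric. Such a map is injective on fundamental groups \cite[II.4.14]{BH}. The induced homomorphism is $\rho_n$, contrary to the pair being non-free.

Hence only finitely many non-free pairs of type $(p,q)$ with $p\ne q$ fail to be standard. The case $p=q$ follows by passing to $(f,a)$. The remaining assertions follow from Lemma~\ref{lem:families} and its proof.
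\end{proof}

\section{The limitations of the finiteness statement}\label{sec:limits}

The exceptional set in Theorem~\ref{thm:main} can be non-empty. The lattices of \cite[Proposition~11.1]{MS}, of types $(3,4)$ and $(3,5)$, have four non-dihedral vertex groups and belong to none of the four families. Exceptional pairs also occur for infinitely many types. For odd $n\ge7$, Knapp's list \cite{Kn} contains a pair of type $(2,n)$ which generates the triangle group $(2,3,n)$ and whose product rotates through $4\pi/n$. Its common perpendicular passes through an axis of order three, so it is not clean and the pair is not standard.

The proof is by compactness. It gives no bound on the number of exceptions and no uniformity in $(p,q)$. We have not determined the exceptional sets.

\end{document}
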